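# Minimal Surfaces in $\widetilde E(2)$: Stability and Properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to scaling, the left invariant metrics on the Lie group $\widetilde E(2)$ form a family $X_c$, $c\ge 1$, in which only $X_1$ is flat. For $c\le 3$, we classify the complete two-sided stable minimal surfaces of $X_c$, with no assumption on area growth or conformal type. We deduce that complete embedded minimal surfaces of finite topology in these spaces are proper, and that the strong half-space theorem holds.

## 1. Introduction

The embedded Calabi–Yau problem asks when a complete embedded minimal surface must be proper. In $\mathbb R^3$, Colding and Minicozzi [CM2] proved properness for surfaces of finite topology, and Meeks and Rosenberg [MR2] extended this to surfaces of positive injectivity radius. In $\mathbb H^2\times\mathbb R$, there are non-proper complete embedded minimal planes [RT].

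Coskunuzer, Meeks and Tinaglia conjectured that the Cheeger constant $\mathrm{Ch}(X)$ decides between these behaviors [CMT, Conjecture 1.2]; see also [MPT, Conjecture 15.31]. Let $X$ be a simply connected homogeneous $3$-manifold, and let $H\ge\frac12\mathrm{Ch}(X)$. According to the conjecture, a complete, connected, embedded surface of constant mean curvature $H$ in $X$ is proper if it has finite topology or positive injectivity radius.

For minimal surfaces, Meeks and Pérez [MP2] proved this when $X$ has nonnegative scalar curvature. Among the spaces diffeomorphic to $\mathbb R^3$, that covers only the flat one. The others with $\mathrm{Ch}(X)=0$ are $\mathrm{Nil}_3$, $\mathrm{Sol}_3$, and the universal cover $\widetilde E(2)$ of the group of rigid motions of the plane. In these groups, Daniel, Meeks and Rosenberg [DMR1] proved properness for surfaces that miss the normal subgroup $\mathbb R^2$.

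The difficulty lies with stable surfaces. In $\mathbb R^3$, complete two-sided stable minimal surfaces are planes [dCP, FS, Po]. Both the properness theorem and the strong half-space theorem of Hoffman and Meeks [HM] depend on this fact, and its usual proofs break down in negative scalar curvature. See [DMR2, Ma] for partial results in $\mathrm{Nil}_3$.

Every left invariant metric on $\widetilde E(2)$ is homothetic to one of the spaces $X_c=(\mathbb R^3,g)$, $c\geq 1$, where
$$g=c\,(\cos z\,dx+\sin z\,dy)^2+c^{-1}(-\sin z\,dx+\cos z\,dy)^2+dz^2 ;$$
see [MP1]. The scalar curvature of $X_c$ is $-\frac12(c-c^{-1})^2$.

**Question 1.1.** What are the complete stable minimal surfaces of $X_c$? Do the properness theorem and the strong half-space theorem hold there?

We answer this for $c\le3$. The role of planes is played by an explicit family of properly embedded minimal surfaces, which we call *corrugated planes* (Definition 2.1).

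**Theorem 1.2.** *Let $1\le c\le 3$. A complete, connected, two-sided, immersed minimal surface in $X_c$ is stable if and only if it is a corrugated plane.*

**Theorem 1.3.** *Let $1\le c\le 3$. Every complete, connected, embedded minimal surface in $X_c$ with finite topology or positive injectivity radius is proper.*

**Theorem 1.4.** *Let $1\le c\le 3$. Two disjoint, connected, properly immersed minimal surfaces in $X_c$ are parallel corrugated planes.*

Theorem 1.3 settles the conjecture for these spaces at the critical value $H=0$. To our knowledge, they are the first non-flat homogeneous manifolds diffeomorphic to $\mathbb R^3$ in which either Theorem 1.3 or Theorem 1.4 is known. We do not settle the case $c>3$, or the case of $\mathrm{Nil}_3$.

For Theorem 1.2, we avoid the curvature of the induced metric. The two commuting translations of $X_c$ give an identity that turns stability into an estimate for the Gauss curvature of the same surface, viewed in an auxiliary Euclidean metric.

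Section 2 introduces the corrugated planes and states the results that we quote. Section 3 classifies the stable surfaces. Section 4 contains the proofs of Theorems 1.3 and 1.4. Section 5 discusses the limits of the method.

## 2. Preliminaries

Write $g=g_z+dz^2$. The form $g_z$ on $\mathbb R^2$ has eigenvalues $c$ and $c^{-1}$, so $\det g_z=1$. Horizontal translations are isometries, and so are the screw motions $(x+iy,z)\mapsto(e^{it}(x+iy),z+t)$.

A minimal surface $\Sigma$ with unit normal $N$ is *stable* if
$$Q(\phi)=\int_\Sigma|\nabla\phi|^2-\big(|A|^2+\mathrm{Ric}(N,N)\big)\phi^2\ \ge 0$$
for all compactly supported Lipschitz functions $\phi$.

We use the maximum principle in the following form. If two minimal surfaces share an interior point, then they either coincide near it or cross transversally at points arbitrarily close to it.

### 2.1. Corrugated Planes

For a Euclidean unit vector $e=(e_1,e_2)$, put
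$$p=e_1x+e_2y,\qquad q=-e_2x+e_1y,\qquad e^\perp=-e_2\partial_x+e_1\partial_y,\qquad s_e(z)=\int_0^z|e^\perp|_{g_t}\,dt .$$
A surface invariant under translation along $e^\perp$ is generated by a curve $(p(t),z(t))$. Since $\det g_z=1$, its area element is $\sqrt{\dot p^2+\dot s_e^2}\;dt\,dq$. Hence the surface is minimal exactly when the curve is a straight line in the $(p,s_e)$-plane.

**Definition 2.1 (Corrugated Planes).** A *height function* is a function of the form
$$h=\pm z+b\qquad\text{or}\qquad h=p-k\,s_e(z)+b,\qquad k,b\in\mathbb R .$$
Its level sets are *corrugated planes*. Level sets of the same height function are *parallel*.

Thus the corrugated planes are the complete connected minimal surfaces invariant under a line of horizontal translations. They include the horizontal and vertical Euclidean planes. Each one is a leaf of a minimal foliation, and is therefore stable.

### 2.2. Graphs over a Corrugated Plane

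Fix a height function $h$. Put $\xi=(x,y)$ in the first case of Definition 2.1, and $\xi=(q,z)$ in the second. In the global coordinates $(\xi,h)$, the metric is uniformly equivalent to the Euclidean one, and its derivatives of every order are bounded.

There is a one-parameter group of isometries $\Phi_t$ with
$$h\circ\Phi_t=h+t,\qquad |\xi\circ\Phi_t|=|\xi|. \tag{2.1}$$
It consists of screw motions in the first case, and of translations along $e$ in the second.

Let $\mathcal A(\xi,t,\pi)$ be the area integrand of the graphs $h=v(\xi)$, where $t$ stands for $v$ and $\pi$ for $Dv$. Constants solve the minimal graph equation, so the equation can be written as
$$a^{ij}(\xi,v,Dv)\,v_{ij}+b^i(\xi,v,Dv)\,v_i=0. \tag{2.2}$$
For $|Dv|\le1$, it is uniformly elliptic, and the coefficients and their first derivatives are bounded.

Again because constants are solutions, $\mathcal A(\xi,t,0)+\mathcal A_\pi(\xi,t,0)\cdot\pi$ is a null Lagrangian. Subtract it from $\mathcal A$, and call the difference $\mathcal E$. Then the equation also reads $\operatorname{div}\mathcal E_\pi=\mathcal E_t$, and for $|\pi|\le1$ we have
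$$\mathcal E_\pi\cdot\pi\ge C^{-1}|\pi|^2,\qquad|\mathcal E_\pi|\le C|\pi|,\qquad|\mathcal E_t|\le C|\pi|^2. \tag{2.3}$$

### 2.3. Stable Surfaces

The first result is due to Castillon, and builds on Pogorelov's method.

**Lemma 2.2** [Ca]. *Let $S$ be a complete, connected, orientable, noncompact Riemannian surface with Gauss curvature $K$. Suppose that for some constant $0<\lambda<4$,*
$$\int_S-K\chi^2\le\lambda\int_S|\nabla\chi|^2\qquad\text{for all }\chi\in C_c^\infty(S).$$
*Then $S$ is conformally $\mathbb C$ or $\mathbb C^*$. In particular, there are $\chi_j\in C_c^\infty(S)$ tending to $1$ locally uniformly with $\int_S|\nabla\chi_j|^2\to0$.*

The second is the standard barrier construction behind the strong half-space theorem.

**Lemma 2.3** [HM, MSY]. *Let $M_1,M_2$ be disjoint, connected, properly immersed minimal surfaces in $X_c$. Then there is a complete, connected, two-sided, stable minimal surface that crosses neither of them transversally.*

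These references work in $\mathbb R^3$, so we recall why the construction applies here. Take a generic arc $\tau$ from $M_1$ to $M_2$ whose interior lies in a component $W$ of $X_c-(M_1\cup M_2)$. The boundary of $W$ is a barrier for the Plateau problem [MY]. So are the boundaries of large coordinate cubes, whose faces are corrugated planes.

Exhaust $\partial W\cap M_1$ by compact pieces $\Delta_j$. Let $\Sigma_j$ have least area among the oriented surfaces in $\overline W$ with boundary $\partial\Delta_j$ that are homologous to $\Delta_j$. Each $\Sigma_j$ is stable, crosses neither $M_i$, and meets $\tau$ for homological reasons. The boundaries $\partial\Sigma_j$ leave every compact set. By the curvature estimates of [Sc], a subsequence based at points of $\tau$ converges to the required surface.

### 2.4. Limit Leaves

A *limit point* of a complete surface $M$ is the ambient limit of an intrinsically divergent sequence in $M$. Thus $M$ is proper exactly when it has no limit points.

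**Lemma 2.4.** *Let $M$ be a complete, connected, embedded minimal surface in $X_c$.*

1. [MP2, Theorem 1.1] *If $M$ has finite topology, then it has positive injectivity radius.*
2. [MR2, MPR] *If $M$ has positive injectivity radius, then $\overline M$ is a minimal lamination having $M$ as a leaf. The limit points of $M$ form a union of leaves, called limit leaves. The two-sided cover of each limit leaf is stable.*
3. [CM1, MR2] *Suppose that $M$ has positive injectivity radius and is disjoint from a properly embedded minimal surface $P$. Then, for some $\delta_0>0$, the second fundamental form of $M$ is bounded within distance $\delta_0$ of $P$.*

Part (3) combines two results, both stated for homogeneously regular $3$-manifolds in [MR2]. The weak chord-arc property gives an $r>0$ such that, for every $m\in M$, the component of $M\cap \overline B(m,r)$ containing $m$ is a disk with boundary in $\partial B(m,r)$. The one-sided curvature estimate of Colding and Minicozzi then applies to this disk and $P$.

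## 3. Stable Minimal Surfaces

Let $\Sigma$ be a connected minimal surface in $X_c$, oriented by a unit normal $N$. Let $JY=N\times Y$, and set
$$F=(F_1,F_2)=\big(\langle N,\partial_x\rangle,\langle N,\partial_y\rangle\big),\qquad \nu=\langle N,\partial_z\rangle,\qquad f=\sqrt{F_1^2+F_2^2}.$$
The covector $N^\flat=F_1dx+F_2dy+\nu\,dz$ has unit length, so
$$c^{-1}f^2\le1-\nu^2\le c\,f^2. \tag{3.1}$$

The zeros of $F$ are the points where $\Sigma$ is tangent to the minimal foliation $\{z=\text{const}\}$. Near such a point, $\Sigma$ is the graph of a solution of (2.2), and the zeros of $F$ are its critical points. Hence they are isolated, unless $\Sigma$ lies in a horizontal plane. Away from them, write $F=f(\cos\theta,\sin\theta)$.

In $\mathbb R^3$, the next identity expresses the conformality of the Gauss map. It holds in $X_c$ with no error term.

**Lemma 3.1.** *For every tangent vector $Y$,*
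$$d\nu(Y)=(F_1\,dF_2-F_2\,dF_1)(JY).$$
*Consequently, $d\nu\wedge d\theta=f^2|\nabla\theta|^2\,dA$ wherever $f>0$.*

*Proof.* Put $K_1=\partial_x$ and $K_2=\partial_y$. Since $\det g_z=1$, we have $K_1\times K_2=\partial_z$. As $K_i$ is a Killing field, $\overline\nabla_YK_i=\omega_i\times Y$ for some vector field $\omega_i$. The relation $[K_1,K_2]=0$ becomes
$$\omega_2\times K_1=\omega_1\times K_2. \tag{3.2}$$
Let $SY=\overline\nabla_YN$. Minimality gives $SJ=-JS$.

We have $dF_i(JY)=\langle SJY,K_i\rangle+\langle\omega_i,Y\rangle$ and $F_1K_2-F_2K_1=\partial_z\times N$. Therefore
$$(F_1dF_2-F_2dF_1)(JY)=\langle SY,\partial_z\rangle+F_1\langle\omega_2,Y\rangle-F_2\langle\omega_1,Y\rangle .$$
Differentiating $\nu=\langle N,K_1\times K_2\rangle$ gives
$$d\nu(Y)=\langle SY,\partial_z\rangle+\langle\omega_2,N\rangle\langle K_1,Y\rangle-\langle\omega_1,N\rangle\langle K_2,Y\rangle .$$
The second expression minus the first equals $\langle\omega_2\times K_1-\omega_1\times K_2,\ N\times Y\rangle$, which vanishes by (3.2).

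Where $f>0$, the identity reads $d\nu(Y)=f^2d\theta(JY)$. Evaluating $d\nu\wedge d\theta$ on an orthonormal frame $Y,JY$ gives the last assertion. $\square$

Next we test stability with $f$, which is the analogue of the tilt function in [SS].

**Lemma 3.2.** *If $\Sigma$ is stable and $F\not\equiv0$, then for all $\chi\in C_c^\infty(\Sigma)$,*
$$\int_\Sigma\chi^2f^2|\nabla\theta|^2\,dA\le\int_\Sigma f^2|\nabla\chi|^2\,dA .$$

*Proof.* Each $F_i$ is a Jacobi function, so $Q(\chi F_i)=\int F_i^2|\nabla\chi|^2$. Almost everywhere,
$$|\nabla(\chi F_1)|^2+|\nabla(\chi F_2)|^2=|\nabla(\chi f)|^2+\chi^2f^2|\nabla\theta|^2 .$$
Hence $0\le Q(\chi f)=\int f^2|\nabla\chi|^2-\int\chi^2f^2|\nabla\theta|^2$. $\square$

*Proof of Theorem 1.2.* We have seen that corrugated planes are stable. Conversely, let $\Sigma$ be complete, connected, two-sided and stable. It is noncompact, by the maximum principle with horizontal planes. If $F\equiv0$, then $\Sigma$ is a horizontal plane, so assume $F\not\equiv0$.

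Consider the flat ambient metric
$$g_0=c^{-1}(dx^2+dy^2)+dz^2,\qquad g_0\le g\le c^2g_0 .$$
It induces a complete metric on $\Sigma$. Denote the Gauss curvature, area form and gradient of this metric by $K_0$, $dA_0$ and $\nabla_0$. The surface need not be minimal for $g_0$, but we will show that $(\Sigma,g_0)$ satisfies the hypothesis of Lemma 2.2.

**Step 1:** The Euclidean curvature of $\Sigma$.

Let $D=\sqrt{cf^2+\nu^2}$ be the $g_0$-length of $N^\flat$. By (3.1) and $c\le 3$,
$$1\le D^2\le c^2(1-\nu^2)+\nu^2\le9-8\nu^2. \tag{3.3}$$
The ambient volume forms satisfy $dV_0=c^{-1}dV$. Using this and $g_0\le g$, we get
$$dA=\frac cD\,dA_0,\qquad|\nabla\chi|\le|\nabla_0\chi|, \tag{3.4}$$
where each gradient is measured in its own metric.

In orthonormal coordinates for $g_0$, the Euclidean Gauss map of $\Sigma$ is $(\sqrt c\,F,\nu)/D$. Its longitude is $\theta$, and its third component is $n=\nu/D$. The form $K_0\,dA_0$ is the pullback of the area form of the unit sphere, so $-K_0\,dA_0=dn\wedge d\theta$. By Lemma 3.1,
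$$-K_0\,dA_0=f^2|\nabla\theta|^2\,dA+d\beta,\qquad\beta=(n-\nu)\,d\theta, \tag{3.5}$$
away from the zeros of $F$.

Near a zero of $F$, we have $|n-\nu|=O(f^2)$ and $|\nabla\theta|\le|\nabla F|/f$. Hence $\beta$ is bounded there, and so is $d\beta$ by (3.5). These isolated points therefore contribute nothing to Stokes' theorem.

**Step 2:** For all $\chi\in C_c^\infty(\Sigma)$,
$$\int_\Sigma-K_0\,\chi^2\,dA_0\le\frac{15}4\int_\Sigma|\nabla_0\chi|^2\,dA_0. \tag{3.6}$$

Multiply (3.5) by $\chi^2$ and integrate by parts. Then use $2ab\le\frac14a^2+4b^2$, Lemma 3.2, and (3.4):
$$
\begin{aligned}
\int-K_0\chi^2\,dA_0
&\le\int\Big(\chi^2f^2|\nabla\theta|^2+2|\chi|\,|\nabla\chi|\,|n-\nu|\,|\nabla\theta|\Big)dA\\
&\le\int\Big(\frac54\,\chi^2f^2|\nabla\theta|^2+\frac{4(n-\nu)^2}{f^2}|\nabla\chi|^2\Big)dA\\
&\le\int w\,|\nabla_0\chi|^2\,dA_0,
\end{aligned}
$$
where
$$w=\frac cD\Big(\frac54f^2+\frac{4(n-\nu)^2}{f^2}\Big).$$
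It remains to show that $w\le\frac{15}4$.

Since $cf^2=D^2-\nu^2$ and $(n-\nu)^2=\nu^2(D-1)^2/D^2$, we have
$$w=\frac{5(D^2-\nu^2)}{4D}+\frac{4c^2\nu^2}{D^3}\cdot\frac{(D-1)^2}{D^2-\nu^2}.$$
As $\nu^2\le1\le D$, the last fraction is at most $\frac{D-1}{D+1}$. By (3.3), $4c^2\nu^2\le\frac92(9-D^2)$. Thus
$$w\le\frac54D+(3-D)\cdot\frac{9(D+3)(D-1)}{2D^3(D+1)}. \tag{3.7}$$
Put $D=1+u$ with $u\ge0$. Then
$$
\begin{aligned}
5D^3(D+1)-18(D+3)(D-1)&=10-37u+27u^2+25u^3+5u^4\\
&=(10-41u+47u^2)+u(5u-2)^2+5u^4 .
\end{aligned}
$$
This is positive, because $41^2<4\cdot10\cdot47$. So the last fraction in (3.7) is less than $\frac54$. Since $D\le3$, we obtain $w\le\frac54D+\frac54(3-D)=\frac{15}4$.

**Step 3:** $\Sigma$ is a corrugated plane.

By (3.6) and Lemma 2.2, there are cutoff functions $\chi_j\to1$ with $\int|\nabla_0\chi_j|^2dA_0\to0$. Note that $cf^2/D\le D\le c$. Hence Lemma 3.2 and (3.4) give
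$$\int\chi_j^2f^2|\nabla\theta|^2\,dA\le c\int|\nabla_0\chi_j|^2\,dA_0\longrightarrow0 .$$
So $\theta$ is constant on the connected set $\{f>0\}$, and $F=fe$ for a fixed unit vector $e$. This means that the Killing field $e^\perp$ is everywhere tangent to $\Sigma$. As $\Sigma$ is complete, it is invariant under translation along $e^\perp$. By Section 2.1, it is a corrugated plane. $\square$

## 4. Half-Spaces and Properness

Throughout this section we use the coordinates $(\xi,h)$ and the isometries $\Phi_t$ of Section 2.2.

### 4.1. Annular Barriers

The two lemmas below hold for every $c\ge1$.

**Lemma 4.1.** *Let $U\subset\mathbb R^2$ be open and connected. Let $v\in C^0(\overline U)$ be a bounded solution of (2.2) in $U$ with $|Dv|\le1$, and suppose that $v\ge\delta$ on $\partial U$. Then either $v\ge\delta$ on $U$, or $U=\mathbb R^2$ and $v$ is constant.*

*Proof.* Fix $\delta'<\delta$. With $C$ as in (2.3), put $\Lambda=2C^2$ and
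$$\psi=\max\{e^{\Lambda(\delta'-v)}-1,\,0\}.$$
For $\eta\in C_c^\infty(\mathbb R^2)$, the function $\eta^2\psi$ has compact support in $U$. Testing $\operatorname{div}\mathcal E_\pi=\mathcal E_t$ with it gives
$$\int_{\{v<\delta'\}}\eta^2\big(\Lambda(\psi+1)\,\mathcal E_\pi\cdot Dv-\psi\,\mathcal E_t\big)=\int_{\{v<\delta'\}}2\eta\,\psi\,\mathcal E_\pi\cdot D\eta .$$
By (2.3) and the Cauchy–Schwarz inequality,
$$\int_{\{v<\delta'\}}\eta^2|Dv|^2\le4\,(\sup\psi)\int_{\mathbb R^2}|D\eta|^2 .$$
Logarithmic cutoffs show that $Dv=0$ on $\{v<\delta'\}$, and hence on $\{v<\delta\}$. If this set is nonempty, then $v$ is a constant less than $\delta$ on all of $U$. This forces $\partial U=\emptyset$. $\square$

The following annuli take the place of the catenoids in [HM]. Similar barriers are used in [DMR1, DMR2].

**Lemma 4.2.** *There is an $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$ and $R\ge2$, equation (2.2) has a solution $v_R$ on $\{1\le|\xi|\le R\}$ with*
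$$0\le v_R\le\epsilon,\qquad v_R=\epsilon\ \text{ on }|\xi|=1,\qquad v_R=0\ \text{ on }|\xi|=R .$$
*Moreover, $v_R\to\epsilon$ locally uniformly as $R\to\infty$.*

*Proof.* Let $u$ lie in the closed unit ball of $C^{1,1/2}$ on the annulus. Let $Tu$ solve the linear equation
$$a^{ij}(\xi,u,Du)\,v_{ij}+b^i(\xi,u,Du)\,v_i=0$$
with the stated boundary values. The maximum principle gives $0\le Tu\le\epsilon$. The local interior and boundary Schauder estimates [GT] then give $\|Tu\|_{C^{2,1/2}}\le C\epsilon$, with $C$ independent of $R$ and $u$.

For small $\epsilon$, independent of $R$, the map $T$ is therefore a continuous compact map of the unit ball into itself. Let $v_R$ be a fixed point.

Every sequence $R_j\to\infty$ has a subsequence along which $v_{R_j}$ converges in $C^2_{\rm loc}$ on $\{|\xi|\ge1\}$. The limit $v$ solves (2.2) and equals $\epsilon$ on the unit circle. It satisfies $0\le v\le\epsilon$ and $|Dv|\le1$. By Lemma 4.1, $v\equiv\epsilon$. $\square$

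### 4.2. The Strong Half-Space Theorem

For horizontal planes, the next lemma is due to Daniel, Meeks and Rosenberg [DMR1].

**Lemma 4.3.** *Let $c\ge1$, and let $M$ be a connected, properly immersed minimal surface in $X_c$. If a height function $h$ is bounded below on $M$, then $M$ is a level set of $h$.*

*Proof.* Normalize so that $\inf_Mh=0$. If the infimum is attained, the maximum principle finishes the proof. Suppose that it is not. By properness, there is an $\epsilon\in(0,\epsilon_0]$ such that $M$ misses the set
$$G=\{h\le0\}\cup\{|\xi|\le1,\ h\le\epsilon\}.$$

Let $C_R$ be the graph of $v_R$. By (2.1), the compact annulus $\Phi_{-t}(C_R)$ has its boundary in $G$ for all $t\ge0$, and lies entirely in $G$ for $t\ge\epsilon$.

We claim that none of these annuli meets $M$. Otherwise, take the largest $t\geq 0$ for which there is a common point. This point is interior to the annulus. A transversal crossing would persist for slightly larger $t$, so the two surfaces coincide locally. Then $M$ contains the whole annulus, including its boundary, which is impossible.

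Now choose $m\in M$ with $h(m)<\epsilon$, so that $|\xi(m)|>1$. For large $R$, Lemma 4.2 gives $v_R>h(m)$ on the circle $|\xi|=|\xi(m)|$. The orbit $\Phi_t(m)$, $t\ge0$, stays over this circle. It starts below $C_R$ and eventually lies above it. Hence $m\in\Phi_{-t}(C_R)$ for some $t>0$, contradicting the claim. $\square$

*Proof of Theorem 1.4.* By Lemma 2.3 and Theorem 1.2, some corrugated plane $P$ crosses neither of the two surfaces transversally. By the maximum principle, each surface either equals $P$ or lies on one side of it. Lemma 4.3 shows that both are corrugated planes parallel to $P$. $\square$

### 4.3. Properness

We analyze the sheets near a limit leaf, as Meeks and Rosenberg do in $\mathbb R^3$ [MR1].

*Proof of Theorem 1.3.* By Lemma 2.4(1), we may assume that $M$ has positive injectivity radius. Suppose that $M$ is not proper, so that $\overline M$ has a limit leaf $P$. By Lemma 2.4(2) and Theorem 1.2, every limit leaf is a corrugated plane.

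Since $P$ is proper, $M\neq P$. Hence we can choose a height function with
$$P=\{h=0\},\qquad h>0\ \text{ on }M,\qquad\inf_Mh=0 .$$
Fix $\delta$ with $0<\delta<\sup_Mh$, to be decreased below.

**Step 1:** $M$ has no limit points in $\{0<h\le\delta\}$.

A limit leaf through such a point would be a corrugated plane disjoint from $P$. By Lemma 4.3, it would be a level set $\{h=t\}$ with $0<t\le\delta$. The connected leaf $M$ has points on both sides of this level set, so it meets it. But distinct leaves are disjoint.

**Step 2:** Near $P$, the surface $M$ is locally a graph.

By Lemma 2.4(3), $M$ has bounded second fundamental form in a fixed neighborhood of $P$. The same is then true for the Euclidean metric of the coordinates $(\xi,h)$. Since $M$ is complete and $h>0$ on it, the slope of the tangent plane at $m$ tends to zero with $h(m)$.

So, after decreasing $\delta$, there is an $r_0>0$ with the following property. If $m\in M$ and $h(m)\le\delta$, then a neighborhood of $m$ in $M$ is a graph $h=v(\xi)$ over the disk of radius $r_0$ about $\xi(m)$, with $|Dv|\le1$ and $D^2v$ uniformly bounded. As $v>0$ solves (2.2), the Harnack inequality and the interior estimates give
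$$|Dv|\le Cv\quad\text{at }\xi(m), \tag{4.1}$$
with $C$ independent of $m$.

**Step 3:** The map $\xi$ is injective on each component $\Omega$ of $M\cap\{h<\delta\}$.

Suppose not. Then there is a path $\gamma_0$ in $\Omega$ from $m_0$ to $m_1$, with $\xi(m_0)=\xi(m_1)$ and $h(m_1)<h(m_0)$. Let $\sigma=\xi\circ\gamma_0$ be the projected loop.

Lift $\sigma$ to $M$ starting at $m_1$. By embeddedness and the uniqueness of lifts, this lift stays strictly below $\gamma_0$. By Step 2, it therefore exists along all of $\sigma$. Call it $\gamma_1$, and call its endpoint $m_2$. Repeating this, we get lifts $\gamma_j$ from $m_j$ to $m_{j+1}$, with $h(m_j)$ strictly decreasing.

The points $m_j$ are distinct and have the same $\xi$-coordinate. By Step 2, they are uniformly separated in the intrinsic metric. Their ambient limit is thus a limit point of $M$, and Step 1 gives $h(m_j)\to0$.

Choose a disk $B$ of radius $R$ about $\xi(m_0)$ that contains $\sigma$. Take $j$ with $e^{CR}h(m_j)<\delta$. By (4.1), every radius of $B$ lifts to $M\cap\{h<\delta\}$ starting at $m_j$. These lifts form a single-valued graph over $B$. Hence $\gamma_j$ is closed, contradicting $m_{j+1}\ne m_j$.

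**Step 4:** Conclusion.

Let $\Omega$ be a component of $M\cap\{h<\delta\}$. By Step 3, it is the graph of a function $v$ over a connected open set $U$, with $0<v<\delta$ and $|Dv|\le1$. By Step 2,
$$\operatorname{dist}(\xi,\partial U)\ge\min\{r_0,\ \delta-v(\xi)\}\qquad\text{for }\xi\in U .$$
So $v$ extends continuously to $\overline U$, with $v=\delta$ on $\partial U$. Lemma 4.1 shows that $U=\mathbb R^2$ and that $v$ is constant. Then $M$ is a corrugated plane, which is proper. This contradiction completes the proof. $\square$

## 5. Final Remarks

### 5.1. Non-homogeneous Metrics

The proof of Theorem 1.2 never differentiates $g_z$ explicitly. It applies unchanged to every smooth metric $g_z+dz^2$ on $\mathbb R^2\times\mathbb R$ for which $\det g_z=1$ and the eigenvalues of $g_z$ lie in $[\frac13,3]$. No bound on the ambient curvature is needed.

### 5.2. Large Values of $c$

The hypothesis $c\le3$ is used only to keep the constant in (3.6) below $4$. For every $c$, Step 3 of the proof of Theorem 1.2 shows that a complete, two-sided, stable minimal surface of parabolic conformal type is a corrugated plane. Also, Section 4 derives Theorems 1.3 and 1.4 for any $c$ for which Theorem 1.2 holds. So the remaining metrics on $\widetilde E(2)$ reduce to one question.

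**Question 5.1.** For $c>3$, is every complete two-sided stable minimal surface in $X_c$ parabolic?

The number $3$ was chosen to keep the algebra short. However, tuning the constants in Step 2 cannot go beyond $c=4$, because the weight $cf^2/D$ attains the value $c$.

### 5.3. The Heisenberg Group

After rescaling, $X_c$ converges to $\mathrm{Nil}_3$ as $c\to\infty$. Lemmas 3.1 and 3.2 hold in $\mathrm{Nil}_3$, whose metric also has the form $g_z+dz^2$ with $\det g_z=1$. There the eigenvalues of $g_z$ are unbounded, so no flat metric is uniformly comparable to $g$.

**Question 5.2.** Is there an auxiliary metric that can replace $g_0$ for stable minimal surfaces in $\mathrm{Nil}_3$?
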